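\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Intr}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Noncompact surfaces as leaves of minimal foliations]{Noncompact surfaces as leaves of minimal foliations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R30, 37C85}

\begin{abstract}
Gusm\~ao and Meni\~no Cot\'on proved that countably many prescribed noncompact oriented surfaces can occur together as leaves of a minimal, hyperbolic, transversely bi-Lipschitz foliation of a closed Seifert manifold, over any typical base orbifold. We give a short proof of their theorem. The surfaces are encoded by a ribbon graph. This graph is copied, one edge at a time, into the gluing pattern of the simply connected leaves of two foliated blocks, and the rest of each leaf is arranged to consist of half-planes.
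\end{abstract}

\maketitle

\section*{Introduction}

Cantwell and Conlon \cite{CC} showed that each noncompact surface occurs as a leaf of a smooth codimension one foliation of a closed $3$-manifold. Their foliations are not minimal. Minimality, the requirement that all leaves be dense, ties the topology of each leaf to that of the others: in a minimal hyperbolic foliation, a single essential loop with trivial holonomy rules out all leaves of finite type \cite[Theorem 2]{ADMV}. Nevertheless, Gusm\~ao and Meni\~no Cot\'on found that no noncompact oriented surface is excluded. The purpose of this note is to give a short, self-contained proof of their result \cite[Theorem 1]{GM}.

\begin{thmA}\label{main}
Over every typical orbifold $O$ there is a closed oriented Seifert $3$-manifold $M$ with the following property. Given any countable family $\{S_n\}_{n\in\N}$ of noncompact oriented surfaces, $M$ carries a minimal, hyperbolic, transversely bi-Lipschitz foliation, transverse to the fibers, with pairwise distinct leaves $L_n$ homeomorphic to $S_n$.
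\end{thmA}

As in \cite{GM}, $O$ is a closed orientable $2$-orbifold, and \emph{typical} means that some simple loop $\sigma$ avoiding the cone points cuts $O$ into two pieces, each admitting a complete hyperbolic structure of finite area. Closed surfaces of genus at least two are examples. The surfaces $S_n$ are connected, second countable and without boundary. A foliation is \emph{hyperbolic} if its leaves carry metrics of curvature $-1$ that vary continuously in $M$.

The foliations we use come from \cite{GM}: two blocks, defined by Fuchsian groups with one cusp, are glued by a map commuting with a parabolic element. What changes is the way the gluing map is found and the leaves are identified. In \cite{GM} the surfaces are assembled, case by case, from annular and simply connected leaves of the blocks, and recognized through the classification of noncompact surfaces. Unwanted loops are then removed by several Baire category arguments on normal forms in an amalgamated product. Here only simply connected leaves are used, all surfaces are treated alike, and unwanted loops are never created.

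The closest precedent for our method is the sequel \cite{GM2}, where a gluing map is built by a back-and-forth induction. That induction goes back to Cantor, and its version for regular maps to Franklin \cite{Franklin}. Our Lemma~\ref{l:step} is the perturbation lemma of \cite{GM2}, attributed there to Shiga, with one extra requirement. The blocks of \cite{GM2} have leaves bounded by circles, which can be permuted at will, and they only produce surfaces without isolated planar ends. Our leaves are bounded by lines, which come in a cyclic order. The point of this note is that this order can be prescribed during the induction (Lemma~\ref{l:dense}), and that it carries all the topology (Propositions~\ref{p:spine} and~\ref{p:leaf}).

Three further ingredients are borrowed. Completing a partial gluing by attaching trees is the analogue of the free globalization of Fima, Le Ma\^itre, Moon and Stalder \cite{FLMS}. Recognizing a leaf by discarding half-planes is done in \cite{GM}, and in \cite{ABMPW}, where all noncompact oriented surfaces are realized in one minimal lamination. Proposition~\ref{p:spine} is a form of the classical fact that an open manifold has a spine of lower dimension \cite{Whitehead}. Apart from textbook facts on Fuchsian groups and surfaces, everything we need is proved below.

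The once punctured torus shows how the proof works. Take a simply connected leaf in each block, and glue three boundary lines of the first to three boundary lines of the second. Depending on the cyclic orders of these lines, the interior of the result is a thrice punctured sphere or a once punctured torus; we choose the orders that give the torus. Now glue each remaining boundary line to a simply connected leaf that has not been used before, and repeat. Each remaining line of the first two leaves ends up bounding a half-plane, so the complete leaf is still a once punctured torus. Each single gluing costs an arbitrarily small perturbation of the gluing map, so the process converges.

\section{Foliated blocks and their tiles}

\subsection{The blocks}
Let $\HH$ be the upper half-plane and $S^1=\R\cup\{\infty\}$ its circle at infinity. Let $O^\triangleright$ and $O^\triangleleft$ be the two components of $O\setminus\sigma$, and let $\star$ stand for either symbol. By hypothesis $O^\star=\HH/G^\star$, where $G^\star\subset\PSL(2,\R)$ is a lattice with exactly one cusp. We use the following standard facts (see \cite{Beardon,Katok}).
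\begin{enumerate}[(F1)]
\item Every orbit of $G^\star$ in $S^1$ is dense.
\item After a conjugation, the stabilizer of $\infty$ in $G^\star$ is generated by $\ell(z)=z+1$.
\item For large $h>1$, the horoball $\{\im z\geq h-1\}$ is disjoint from its images under $G^\star\setminus\langle\ell\rangle$. The disjoint horoballs $D_p=g^{-1}(\{\im z\geq h\})$, indexed by the points $p=g^{-1}(\infty)$ with $g\in G^\star$, form a locally finite family, and $G^\star$ acts cocompactly on
\[
P^\star=\HH\setminus\textstyle\bigcup_p\Intr D_p .
\]
\end{enumerate}
Fix one $h$ for both groups. The surface $P^\star$ is a retract of $\HH$, so it is simply connected. We call the line $\partial D_p$ its \emph{side based at $p$}. Give $P^\triangleright$ the orientation of $\HH$, and $P^\triangleleft$ the opposite one. Each orientation induces one on $S^1$, so the sides are cyclically ordered by their base points.

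The diagonal action of $G^\star$ on $P^\star\times S^1$ is properly discontinuous. It is free, because elliptic elements fix no point of $S^1$. The quotient
\[
M^\star=(P^\star\times S^1)/G^\star
\]
is called a \emph{block}. It is a compact orientable Seifert manifold over $P^\star/G^\star$. The surfaces $P^\star\times\{x\}$ project to the leaves of a foliation $\FF^\star$, which is transverse to the fibers and is minimal by (F1).

Write $z=t+i(h-s)$ with $t\in\R$ and $s\in[0,1]$. By (F2) and (F3), the coordinates $(s,t,x)$ identify a collar of $\partial M^\star$ with $[0,1]\times T$, where
\[
T=(\R\times S^1)\big/\,(t,x)\sim(t+1,x+1)
\]
is the same torus for both blocks. The trace of $\FF^\star$ on $\partial M^\star=T$ consists of the circle $x=\infty$ and the images of the lines $\R\times\{x\}$, $x\in\R$. Two of these lines have the same image exactly when their values of $x$ agree modulo $1$. We call $x\bmod 1\in\R/\Z$ the \emph{label} of the image.

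\subsection{Tiles}
All but countably many $x\in S^1$ have trivial stabilizer in $G^\star$. For such $x$, the surface $P^\star\times\{x\}$ maps bijectively onto a leaf of $\FF^\star$, which we call a \emph{tile}. Since orbits are countable, each block has uncountably many tiles. We fix one $x$ for each tile, and so identify the tile with $P^\star$.

The element $g\in G^\star$ carries $\partial D_{g^{-1}(\infty)}\times\{x\}$ to $\{\im z=h\}\times\{g(x)\}$. Hence
\begin{equation}\label{e:label}
\text{the side based at $g^{-1}(\infty)$ has label $g(x)\bmod 1$.}
\end{equation}
Within one block, distinct sides of tiles are distinct lines of $T$, so they have distinct labels. The next lemma says that base point and label can be chosen independently.

\begin{lemma}\label{l:dense}
Let $I\subset S^1$ and $J\subset\R/\Z$ be nonempty open sets. Every tile has a side with base point in $I$ and label in $J$.
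\end{lemma}

\begin{proof}
By (F1) there is a point $q\in I$ in the orbit of $\infty$, and there is $k\in G^\star$ such that $k(q)$ is a real number whose class lies in $J$. Let $u\in G^\star$ be a parabolic element fixing $q$. Then $u^{n}(y)\to q$ as $n\to\pm\infty$, for every $y\in S^1$. For $g_n=ku^n$ we get
\[
g_n^{-1}(\infty)=u^{-n}(k^{-1}(\infty))\to q,\qquad g_n(x)=k(u^n(x))\to k(q).
\]
By \eqref{e:label}, the side based at $g_n^{-1}(\infty)$ works for large $n$.
\end{proof}

\section{Topology of leaves}

By a \emph{half-plane} we mean a surface homeomorphic to $\R\times[0,\infty)$. Any homeomorphism between the boundaries of two half-planes extends to the half-planes. A simply connected surface whose boundary is a single line is a half-plane. Indeed, its double is noncompact and simply connected, hence a plane, and the Schoenflies theorem applies to the line in the one-point compactification. For the classical results on surfaces used here, see \cite{AS,Moise}.

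\subsection{Ribbon graphs}
A \emph{polygon} is an oriented surface homeomorphic to a closed disk with $d\geq1$ disjoint closed arcs removed from its boundary. It has $d$ cyclically ordered sides, each of them a line.

\begin{defn}
A \emph{ribbon graph} $\Lambda$ is a countable, locally finite graph without isolated vertices, with a cyclic order on the edges at each vertex. We also require that each vertex have a type, $\triangleright$ or $\triangleleft$, and that each edge join vertices of different types. Take a polygon for each vertex, with sides corresponding in cyclic order to the edges at that vertex. For each edge, glue its two sides by a homeomorphism that reverses the boundary orientations. The resulting surface is denoted by $\Sigma(\Lambda)$.
\end{defn}

Up to homeomorphism, $\Sigma(\Lambda)$ depends only on $\Lambda$. To compare two versions of it, choose orientation preserving homeomorphisms between corresponding glued lines. On each polygon these maps respect the cyclic order, so they extend to the boundary circle of the disk and then, by coning, to the polygon.

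\begin{prop}\label{p:spine}
Every connected noncompact oriented surface $S$ without boundary is homeomorphic to $\Sigma(\Lambda)$ for some connected ribbon graph $\Lambda$.
\end{prop}

\begin{proof}
Triangulate $S$ and choose a rooted spanning tree of the $1$-skeleton. This tree is infinite and locally finite. Call a vertex \emph{heavy} if it has infinitely many descendants. The root is heavy, and every heavy vertex has a heavy child. At each heavy vertex, select one heavy child and delete the edges to the other heavy children. We obtain a forest $F$ containing all the vertices. Each component of $F$ is a ray of heavy vertices with a finite tree attached at each vertex of the ray.

Consider the handle decomposition given by the triangulation: a disk around each vertex, a rectangle along each edge, and a hexagon inside each triangle. Let $U$ be the union of all the vertex disks and the rectangles of the edges of $F$. Let $N$ be the union of the other pieces. A thickened finite tree is a disk, so each component of $U$ is a one-sided infinite chain of disks, each glued to the next along a boundary arc. It is therefore homeomorphic to $[0,1]\times[0,\infty)$, which is a half-plane. Thus $S$ is obtained by attaching $\partial N\times[0,\infty)$ to $N$. Using a collar of $\partial N$, we get $S\cong\Intr N=S\setminus U$.

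Removing $U$ turns each rectangle of $N$ into a polygon with two sides. It turns each hexagon into a polygon with one side for each edge of its triangle not in $F$; there is such an edge because $F$ has no cycles. Give type $\triangleright$ to the hexagons and type $\triangleleft$ to the rectangles of $N$. Their incidences, with the cyclic orders given by the orientation of $S$, form a ribbon graph $\Lambda$ with $\Sigma(\Lambda)=S\setminus U$. It is connected because $S$ is.
\end{proof}

\subsection{Adding trees}
Suppose that all the sides of a countable set of tiles are glued in pairs. We assume that each pair has one side from each block and that the gluing reverses the boundary orientations. The result is a \emph{tiled surface}, possibly disconnected. Its \emph{graph} has the tiles as vertices and the glued pairs as edges.

\begin{defn}\label{d:core}
A ribbon graph $\Lambda$ is a \emph{core} of a tiled surface if it is a subgraph of its graph and:
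\begin{enumerate}[(i)]
\item at each vertex of $\Lambda$, the cyclic order of the edges of $\Lambda$ is that of the corresponding sides of the tile;
\item deleting the edges of $\Lambda$ leaves a forest with at most one vertex of $\Lambda$ in each tree.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:leaf}
Let $\Lambda$ be a core of a tiled surface. Distinct components of $\Lambda$ lie in distinct components of the surface, and the one containing a component $\Lambda'$ is homeomorphic to $\Sigma(\Lambda')$.
\end{prop}

\begin{proof}
By (ii), the component of the graph that contains $\Lambda'$ consists of $\Lambda'$ and disjoint trees, one attached at each of its vertices. This gives the first claim.

Let $P$ be a tile that is a vertex of $\Lambda'$, and let $p_1,\dots,p_d$ be the base points of its sides that are edges of $\Lambda'$. Any other side $\partial D_p$ of $P$ cuts off a union of tiles glued according to a tree. By van Kampen's theorem this union is simply connected, and its boundary is that single side. So it is a half-plane, and we may replace it by the horoball $D_p$ without changing the surface. Doing this for all such $p$ turns $P$, together with everything that hangs from it, into
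\[
\HH\setminus(\Intr D_{p_1}\cup\dots\cup\Intr D_{p_d}).
\]
This is a polygon with sides in the cyclic order of $p_1,\dots,p_d$; its missing arcs are those into which these points cut $S^1$. By (i), these polygons are glued as in the definition of $\Sigma(\Lambda')$.
\end{proof}

\section{Transverse gluing}

\subsection{One manifold, many foliations}
Let $M=M^\triangleright\cup_T M^\triangleleft$ be obtained by gluing the blocks by the identity of $T$, with the smooth structure given by the collars. The fibrations agree on $T$, so $M$ is a closed Seifert manifold. It is orientable because the blocks are orientable and $T$ is connected; we fix an orientation. Its base is an orientable orbifold with the same genus and cone orders as $O$, and we identify it with $O$.

Let $\cZ$ be the group of increasing $C^\infty$ diffeomorphisms $c$ of $\R$ with $c(x+1)=c(x)+1$, with the $C^\infty$ topology. It acts on $\R/\Z$, and on $S^1$ by setting $c(\infty)=\infty$. Fix a smooth function $\lambda\colon[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$. For $c\in\cZ$ put
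\[
c_s=\lambda(s)\,c+(1-\lambda(s))\id\in\cZ .
\]
Define a homeomorphism $\Phi_c$ of $M^\triangleright$ by $\Phi_c(s,t,x)=(s,t,c_s(x))$ on the collar and by the identity elsewhere. It preserves each fiber, and it preserves the trace foliation on $T$. Hence
\[
\FF_c=\Phi_c(\FF^\triangleright)\cup\FF^\triangleleft
\]
is a foliation of $M$. In it, the side labeled $\theta$ in the block $M^\triangleright$ is joined to the side labeled $c(\theta)$ in $M^\triangleleft$; we say that $c$ \emph{glues} these two sides. The gluing preserves the coordinate $t$. By our choice of orientations, it therefore reverses the boundary orientations.

\begin{prop}\label{p:foliation}
For every $c\in\cZ$, the foliation $\FF_c$ is transverse to the fibers, transversely bi-Lipschitz, minimal and hyperbolic.
\end{prop}

\begin{proof}
In the modified collar the leaves are the smooth graphs $(s,t)\mapsto c_s(x)$, which are transverse to the fibers. Their tangent planes vary continuously, also at $x=\infty$: the slope $\lambda'(s)(c(x)-x)$ is bounded, so it tends to $0$ in the round metric $dx/(1+x^2)$ as $x\to\infty$.

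The holonomy maps between fibers are compositions of M\"obius maps and maps $c_s^{\pm1}$. In the round metric, the derivative of $c_s$ at $x\in\R$ is
\begin{equation}\label{e:derivative}
c_s'(x)\,\frac{1+x^2}{1+c_s(x)^2}.
\end{equation}
Since $c'>0$ and $c-\id$ are periodic, this is bounded away from $0$ and $\infty$, uniformly in $s$ and $x$. So the maps $c_s$ are uniformly bi-Lipschitz on $S^1$.

Every leaf meets $T$. It thus contains a leaf of $\Phi_c(\FF^\triangleright)$ and a leaf of $\FF^\triangleleft$, each dense in its block, and $\FF_c$ is minimal.

Finally, $\chi(O)=\chi(O^\triangleright)+\chi(O^\triangleleft)<0$, so $O$ has a metric of curvature $-1$ \cite[Theorem 13.3.6]{Thurston}. By transversality, the Seifert projection maps each leaf locally diffeomorphically to the orbifold charts of $O$. Pulling back the metric makes $\FF_c$ hyperbolic.
\end{proof}

\subsection{Gluing one more pair}
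A \emph{matching} $(c,\mu)$ consists of $c\in\cZ$ and a finite set $\mu$ of pairs of sides of tiles that are glued by $c$. A side is \emph{free} if it belongs to no pair of $\mu$.

\begin{lemma}\label{l:step}
Let $(c,\mu)$ be a matching, $a$ a free side, $P$ a tile of the block not containing $a$, and $I\subset S^1$ a nonempty open set. There are matchings $(\tilde c,\mu\cup\{\{a,b\}\})$, with $\tilde c$ arbitrarily close to $c$, in which $b$ is a side of $P$ based in $I$.
\end{lemma}

\begin{proof}
Suppose that $a$ lies in $M^\triangleright$, and let $\theta$ be its label. The finitely many sides in $M^\triangleright$ used by $\mu$ have labels different from $\theta$. Choose a smooth function $\varphi\colon\R/\Z\to\R$ that vanishes at those labels and has $\varphi(\theta)=1$. For small $\varepsilon$, the map $\tilde c=c+\varepsilon\varphi$ belongs to $\cZ$ and still glues the pairs of $\mu$. By Lemma~\ref{l:dense} there are arbitrarily small $\varepsilon$ for which $\tilde c(\theta)=c(\theta)+\varepsilon$ is the label of a side $b$ of $P$ based in $I$.

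If $a$ lies in $M^\triangleleft$, perturb $c^{-1}$ in the same way, and use the continuity of inversion in $\cZ$.
\end{proof}

\section{Realizing the surfaces}

\begin{prop}\label{p:realize}
For every ribbon graph $\Lambda$ there is $c\in\cZ$ such that some union of leaves of $\FF_c$ is a tiled surface with core $\Lambda$.
\end{prop}

\begin{proof}
Choose distinct tiles $P_v$, one for each vertex $v$ of $\Lambda$, in the block given by the type of $v$. In each block choose a countably infinite set of further tiles, called \emph{spare}. For each $v$ choose disjoint open arcs $I_{v,e}\subset S^1$, one for each edge $e$ at $v$, placed in the cyclic order of these edges for the orientation given by $P_v$.

List the edges of $\Lambda$ and the sides of all the chosen tiles in a single sequence. Starting from $(\id,\emptyset)$, we build matchings $(c^{(k)},\mu_k)$. Step $k\geq1$ treats the $k$th term of the list, using Lemma~\ref{l:step}.
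\begin{enumerate}[(a)]
\item If the term is an edge $e$ joining $v$ and $w$, take a free side of $P_v$ based in $I_{v,e}$. There is one, since by (F1) infinitely many sides are based there. Pair it with a side of $P_w$ based in $I_{w,e}$, and identify $e$ with this pair.
\item If the term is a free side, pair it with a side of a spare tile of the other block, all of whose sides are still free. There is such a tile since $\mu_{k-1}$ is finite. If the term is a side that is not free, do nothing.
\end{enumerate}
At each step we require $\|c^{(k)}-c^{(k-1)}\|_{C^k}<2^{-k-1}$. Then $c^{(k)}$ converges in the $C^\infty$ topology to a map $c$ with $c(x+1)=c(x)+1$ and $|c'-1|\leq1/2$. So $c\in\cZ$, and $c$ glues all the pairs of $\bigcup_k\mu_k$. Every side of every chosen tile belongs to one of these pairs. The chosen tiles therefore form a tiled surface whose components are leaves of $\FF_c$.

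The pairs created by (a) form a copy of $\Lambda$ in the graph of this surface. Condition (i) of Definition~\ref{d:core} holds by the choice of the arcs $I_{v,e}$. If (ii) failed, the edges created by (b) would contain a cycle, or a simple path between two distinct vertices of $\Lambda$. Consider the most recent edge of this cycle or path. One of its endpoints is a spare tile that lay on no earlier edge. But a spare tile is not a vertex of $\Lambda$, so it lies on a second edge of the cycle or path, and that edge is earlier. This contradiction proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The manifold $M$ was built from $O$ alone. Given the surfaces $S_n$, Proposition~\ref{p:spine} provides connected ribbon graphs $\Lambda_n$ with $\Sigma(\Lambda_n)\cong S_n$. Apply Proposition~\ref{p:realize} to their disjoint union. By Proposition~\ref{p:leaf}, the resulting foliation $\FF_c$ has pairwise distinct leaves $L_n\cong\Sigma(\Lambda_n)\cong S_n$. Its other properties are given by Proposition~\ref{p:foliation}.
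\end{proof}

\section{Open questions}

The argument does not settle two questions raised in \cite{GM}. The first is whether the foliation can be made transversely $C^1$. Our map $c$ is smooth on $\R$, and it is differentiable at $\infty$ because $c(x)/x\to1$. By \eqref{e:derivative}, however, its derivative is continuous at $\infty$ only if the periodic function $c'$ is constant, that is, only if $c$ is a translation.

The second is whether a single minimal hyperbolic foliation of a closed $3$-manifold can have all noncompact oriented surfaces as leaves, as the lamination of \cite{ABMPW} does. Our induction fixes one value of $c$ at each step, so it controls only countably many leaves.

\begin{thebibliography}{99}

\bibitem{AS} L. V. Ahlfors and L. Sario, \emph{Riemann surfaces}, Princeton University Press, 1960.

\bibitem{ADMV} F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'inez and A. Verjovsky, \emph{Minimality of the horocycle flow on laminations by hyperbolic surfaces with non-trivial topology}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 4619--4635.

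\bibitem{ABMPW} S. Alvarez, J. Brum, M. Mart\'inez and R. Potrie, \emph{Topology of leaves for minimal laminations by hyperbolic surfaces}, with an appendix written with M. Wolff, arXiv:1906.10029.

\bibitem{Beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{CC} J. Cantwell and L. Conlon, \emph{Every surface is a leaf}, Topology \textbf{26} (1987), 265--285.

\bibitem{FLMS} P. Fima, F. Le Ma\^itre, S. Moon and Y. Stalder, \emph{A characterization of high transitivity for groups acting on trees}, arXiv:2003.11116.

\bibitem{Franklin} P. Franklin, \emph{Analytic transformations of everywhere dense point sets}, Trans. Amer. Math. Soc. \textbf{27} (1925), 91--100.

\bibitem{GM} P. Gusm\~ao and C. Meni\~no Cot\'on, \emph{Every noncompact surface is a leaf of a minimal foliation}, Rev. Mat. Iberoam. \textbf{40} (2024), 1207--1248; arXiv:1910.13839.

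\bibitem{GM2} P. Gusm\~ao and C. Meni\~no Cot\'on, \emph{Leaf topology of minimal hyperbolic foliations with non simply-connected generic leaf}, arXiv:2206.10970.

\bibitem{Katok} S. Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem{Moise} E. E. Moise, \emph{Geometric topology in dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1980.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{The immersion of an open $3$-manifold in euclidean $3$-space}, Proc. London Math. Soc. (3) \textbf{11} (1961), 81--90.

\end{thebibliography}

\end{document}
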